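\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\title{A Short Proof of the Width Bound for Complements of Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{hyp}[lem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\pmb{\kappa}}
\newcommand{\lb}{\pmb{\lambda}}
\newcommand{\scrit}{\tilde{\sigma}_{crit}}
\newcommand{\Dv}{\mathring{D}_v}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Gathercole's upper bound for the Gromov width of
the complement of a Lagrangian skeleton, in its full generality. The Reeb
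dynamics enter only through the mean index, which we compute by a periodicity
argument. Every area estimate comes from one application of Stokes' theorem to
closed curves, so only one component of the neck-stretching limit is needed.
We state the bound in a form that holds for every normalisation of the
symplectic form.
\end{abstract}

\section{Introduction}

\subsection{Background}
The Gromov width $W_G(U)$ of a symplectic manifold $U$ is the supremum of
$\pi r^2$ over the standard balls $B_r\subset\mathbb{C}^n$ that embed
symplectically in $U$. A closed subset is called a barrier if removing it
lowers the width. Biran \cite{Biran} discovered that the skeleton of the
complement of a smooth complex hypersurface can be a barrier. Gathercole
\cite{G} obtained width bounds for a large class of singular divisors. The
purpose of this note is to simplify the proof of the main theorem of \cite{G}.

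We keep the plan of \cite{G}. One takes a rational curve joining the centre of
a ball to a point near the skeleton, and stretches the neck. An index count
shows that the part left near the skeleton has many ends, and each end uses up
area that the ball cannot have. This plan goes back to the proof of Viterbo's
theorem in \cite[Theorem 1.7.5]{EGH}, and to Cieliebak and Mohnke \cite{CM2}.

\subsection{Symplectic Setting}
We work with the data of \cite[Section 1.2]{G}. Throughout, $(M,\omega)$ is a
closed connected symplectic manifold of dimension $2n$.

\begin{defn}[Strata]
A finite poset $V$ indexes disjoint connected symplectic submanifolds
$\Dv\subset M$ of positive codimension, and $\Dv$ has closure
$\bigcup_{u\leq v}\mathring{D}_u$. Put $D=\bigcup_v\Dv$ and $X=M\setminus D$.
We are given lifts $\kk,\lb\in H^2(M,X;\mathbb{Q})$ of $[\omega]$ and
$2c_1(TM)$. Each is a positive rational combination of the classes dual to the
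strata of codimension $2$.
\end{defn}

\begin{defn}[Commuting Hamiltonians]
Each stratum has a tubular neighbourhood $U_v$ with a function $r_v\geq0$ whose
Hamiltonian vector field $\zeta_v$, defined by
$\omega(\cdot,\zeta_v)=dr_v$, generates an $\R/\Z$-action on $U_v$. This action
preserves $D\cap U_v$ and has fixed locus $r_v^{-1}(0)=\Dv$. We have
$\{r_u,r_v\}=0$ on $U_u\cap U_v$.

Let $w_v>0$ be the sum of the weights of the action at a fixed point. The
orbits through a path in $U_v$ from $\Dv$ to $X$ sweep out a disc, whose class
is $\delta_v\in\pi_2(M,X)$. Put $\kappa_v=\kk(\delta_v)$ and
$\lambda_v=\lb(\delta_v)$.
\end{defn}

\begin{defn}[Primitive and Skeleton]
We are given a primitive $\theta$ of $\omega|_X$ that is invariant under the
circle action on each $U_v\setminus D$, and satisfies
$\kk(P)=\int_P\omega-\int_{\partial P}\theta$ for discs $P$ with boundary in
$X$. Its Liouville vector field is $Z$. The continuous function
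$\rho^0:M\to\R_{\geq0}$ equals $1$ on $D$ and satisfies $Z\rho^0=\rho^0$ along
flowlines. The skeleton is $L=\{\rho^0=0\}$.
\end{defn}

Since $\rho^0$ cannot have a positive maximum in $X$, we have $\rho^0<1$ on
$X$. In particular, the backward flow of $Z$ exists for all time.

\subsection{Statement of Results}
Let $\kappa_{\min}$, $\omega_{\min}$ and $N_M$ be the positive generators of
the cyclic groups $\kk(\pi_2(M,X))$, $\omega(\pi_2(M))$ and $c_1(\pi_2(M))$.
Put
\begin{equation}
\scrit=\max_{v\in V}\frac{\lambda_v-2w_v}{\lambda_v}.
\end{equation}

\begin{hyp}\label{hyp}
The class $A\in H_2(M;\Z)$ has the following property. For every
$\omega$-compatible $J$, any two points of $M$ lie on a possibly nodal
$J$-holomorphic curve of genus $0$ and class $A$.
\end{hyp}

\begin{thm}\label{T1}
Assume Hypothesis \ref{hyp} and $\scrit\leq0$. Then for $0\leq\sigma<1$,
\begin{equation}\label{main}
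W_G(\{\rho^0>\sigma\})\leq\omega(A)-\sigma\,\omega_{\min}
-(1-\sigma)\lceil1-\scrit N_M\rceil\kappa_{\min}.
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Give $\CP^n$ the Fubini--Study form for which lines have area $1$. If
$\scrit\leq0$, then
\begin{equation}
W_G(\CP^n\setminus L)\leq1-\lceil1-\scrit(n+1)\rceil\kappa_{\min},
\end{equation}
so $L$ is a barrier.
\end{thm}

These are Theorems 1 and 2 of \cite{G}, with one necessary adjustment. There,
the second term of \eqref{main} is printed as $2\sigma N_M$. The two terms
agree under the normalisation $[\omega]=2c_1$. More generally, \eqref{main}
implies the printed bound whenever $\omega_{\min}\geq2N_M$, which is the
inequality used in the proof of \cite[Lemma 6.2]{G}.

Without some such condition the printed bound is false. Take $M=S^2$ of area
$1$ and let $D$ be the two poles, with $\kappa_v=\frac12$ and $\lambda_v=2$.
Then $\{\rho^0>\sigma\}$ consists of two discs of area $(1-\sigma)/2$. So
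\eqref{main} is an equality, while the printed bound is $(1-7\sigma)/2$.

\subsection{Comparison with Earlier Work}
Like \cite{G}, we rely on the general compactness and transversality theorems
for punctured curves. We use no lemma from \cite{G} or \cite{Ga}. The proof is
simpler in three places.
\begin{enumerate}
\item One induction with cutoff functions produces the hypersurface. We do not
need the smoothing family of \cite{Ga}, its convexity and convergence
properties, or transversality of the level sets of the $r_v$.
\item We carry the mean index, which is continuous, through the perturbation of
the contact form. This removes the period lattices, the Conley--Zehnder theory
of degenerate orbits, Long's iteration inequality, and the three perturbation
lemmas of \cite[Section 3]{G}.
\item We measure areas on closed curves, before passing to the limit. One
inequality then gives the period bound and both area estimates of
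\cite[Section 6]{G}. The upper levels of the limit building, and the way its
components fit together, play no part.
\end{enumerate}

Several ingredients are borrowed. Hypersurfaces of the form
$\sum q_v(r_v)=1$ come from \cite{McL1,BSV,Ga}. The small caps and the
unipotent factor in Lemma \ref{orbits} appear in \cite{G}, where the mean index
is also computed as an intermediate step. The form $\Omega$ in Lemma
\ref{stretch} is a smoothed version of the $\omega$-energy of \cite{BEHWZ}.
McLean \cite{McL2} also reads off the ends of one limit component on the
approximating curves.

From now on we assume the hypotheses of Theorem \ref{T1}, and write
$m=\lceil1-\scrit N_M\rceil\geq1$. Since $w_v>0$, the assumption $\scrit\leq0$
gives
\begin{equation}\label{weights}
\lambda_v>0,\qquad 2w_v\geq(1-\scrit)\lambda_v\qquad(v\in V).
\end{equation}

\section{Properties of $(Y,\alpha)$}

\subsection{Construction of $Y$}
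The disc $\delta_v$ has area equal to the value of $r_v$ on its boundary.
Evaluating $\kk$ on it gives
\begin{equation}\label{Zr}
Zr_v=\theta(\zeta_v)=r_v-\kappa_v\qquad\text{on }U_v\setminus D.
\end{equation}
Fix a Riemannian metric on $M$.

\begin{lem}\label{H}
The numbers $\kappa_v$ are positive. For every small $\epsilon>0$ there are
smooth functions $h_v\geq0$ on $M$, compactly supported in $U_v$, such that,
with $H=\sum_vh_v$:
\begin{enumerate}
\item[(a)] $H>2$ on $D$.
\item[(b)] Each point of $\supp h_v$ has $r_v<\epsilon\kappa_v$, and lies in a
$\zeta_v$-invariant ball of diameter less than $\epsilon$ that meets $\Dv$.
\item[(c)] Near $\supp h_v\cap\{H\leq2\}$ we have $h_v=q_v(r_v)$, where
$q_v\geq0$, $q_v'\leq0$, and $q_v'<0$ wherever $q_v>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Refine the order on $V$ to a total order, so that each initial union of strata
is closed. Take $\epsilon<1$ so small that each stratum has a point at distance
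more than $\epsilon$ from the preceding strata, and $X$ has such a point
relative to $D$.

Suppose the lemma holds for the strata preceding $v$, and let $H'$ be the sum
of their functions. By (a), the set $K=\Dv\cap\{H'\leq2\}$ is compact. Choose
$\chi\geq0$, compactly supported in $U_v$ and equal to $1$ on an open
neighbourhood $\mathcal{N}$ of $K$. As $t\to0$, the compact sets
$Q_t=\supp\chi\cap\{r_v\leq t\}$ shrink to $\supp\chi\cap\Dv$. So for small
$t$, the set $Q_t$ is covered by balls as in (b), we have $\rho^0>\frac12$ on
$Q_t$, and
\begin{equation}\label{Qt}
Q_t\cap\{H'\leq2\}\subset\mathcal{N}.
\end{equation}

Suppose that $\kappa_v\leq0$. By \eqref{Zr}, (b) and (c), neither $r_v$ nor
$H'$ increases under the backward flow of $Z$ in $Q_t\cap\{H'<2\}$. By
\eqref{Qt}, a backward flowline starting in this set never leaves it. Such a
flowline exists, because $H'$ vanishes near some point of $\Dv$. But
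$\rho^0\to0$ along it, a contradiction. Hence $\kappa_v>0$.

Now take $t<\epsilon\kappa_v$ and put $h_v=\chi\,q_v(r_v)$, where $q_v(0)=3$,
$q_v'<0$ on $[0,t)$, and $q_v=0$ on $[t,\infty)$. Then (a) and (b) hold, and
(c) follows from \eqref{Qt}. Adding $h_v$ only shrinks the set $\{H'\leq2\}$,
so (c) persists for the preceding strata.
\end{proof}

Put $Y=\{H=1\}\subset X$. On $Y$ we have
$ZH=\sum q_v'(r_v)(r_v-\kappa_v)>0$, so $Y$ bounds the nonempty Liouville
domain $\{H\leq1\}$. All our Liouville domains lie in $X$ and carry the form
$\theta$. On the boundary of any of them we write $\alpha$ for the restriction
of $\theta$, $\xi$ for its kernel, and $R$ for its Reeb field.

\subsection{Reeb Orbits and Their Caps}
We use the following properties of the mean index
$\hat\mu:\widetilde{Sp}(2l)\to\R$ of a symplectic path starting at the
identity; see \cite{SZ,BG}, or the summary in \cite[Section 4.1]{GG}.
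\begin{enumerate}
\item[(M1)] It is continuous, $\hat\mu(g^j)=j\hat\mu(g)$, and
$\hat\mu(gg')-\hat\mu(g)-\hat\mu(g')$ is bounded.
\item[(M2)] Multiplying by a loop of Maslov degree $d$ adds $2d$ to it.
\item[(M3)] It vanishes on paths of unipotent matrices, and is additive under
direct sums.
\item[(M4)] Nondegenerate paths satisfy $\mu_{CZ}\leq\hat\mu+l$.
\end{enumerate}

\begin{defn}[Good Caps]
Let $\gamma$ be a closed Reeb orbit of period $S$ on the boundary of a
Liouville domain. A cap is a disc $c$ in $M$ with $\partial c=-\gamma$. Extend
the linearised Reeb flow from $\xi$ to $TM=\langle Z,R\rangle\oplus\xi$ by
letting it preserve $Z$ and $R$. Let $\hat\mu(\gamma,c)$ be its mean index in a
trivialisation of $TM$ over $c$. The cap is $\epsilon$-good if
\begin{equation}\label{good}
\begin{gathered}
\kk(c)>0,\qquad\lb(c)>0,\qquad S>(1-\epsilon)\kk(c),\\
\hat\mu(\gamma,c)<-(1-\scrit)\lb(c)+\epsilon.
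\end{gathered}
\end{equation}
\end{defn}

\begin{lem}\label{orbits}
For small $\epsilon$, every closed Reeb orbit on $Y$ has an $\epsilon$-good
cap.
\end{lem}

\begin{proof}
Let $\gamma$ have period $S$. Put $p=\gamma(0)$ and
$I=\{v:p\in\supp h_v\}$. By (c), on $U_v\cap\{H<2\}$ the flow of $\zeta_v$
preserves every $h_u$, and hence $H$ and every $\supp h_u$. The $\zeta_v$ with
$v\in I$ therefore generate an action of $\R^I/\Z^I$ near its orbit
$O\subset Y$ through $p$. This action preserves $\theta$ and $Y$, and
$H=\sum_{v\in I}q_v(r_v)$ near $O$. So on $Y$, near $O$,
\begin{equation}\label{Reeb}
R=-\sum_{v\in I}a_v\zeta_v,\qquad a_v=-\frac{q_v'(r_v)}{ZH}\geq0,
\end{equation}
and the functions $a_v$ are invariant under the torus. Put $b_v=Sa_v(p)$.
Applying $\theta$ to \eqref{Reeb} gives
\begin{equation}\label{period}
S=\sum b_v(\kappa_v-r_v(p)).
\end{equation}

By (b), $O$ and discs representing the classes $\delta_v$, with boundaries
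through $p$, all lie within distance $\epsilon\,\#V$ of $p$. For small
$\epsilon$ they therefore lie in an embedded ball $\mathcal{B}$. Choose a cap
$c\subset\mathcal{B}$. Integrating invariant $1$-forms on $O$ shows that
$-\gamma=\sum b_v\,\partial\delta_v$ in $H_1(O;\R)$. Since $\mathcal{B}$ is
contractible, it follows that
\begin{equation}\label{class}
[c]=\sum b_v\delta_v\qquad\text{in }H_2(M,X;\R).
\end{equation}

Trivialise $TM$ over $\mathcal{B}$. For $\beta\in\R^I$, consider the derivative
at $p$ of the action of $\beta$. Lift this family continuously to
$G(\beta)\in\widetilde{Sp}(2n)$, with $G(0)=1$. Increasing $\beta_v$ by $1$
multiplies $G$ by a loop of degree $w_v$, as one sees by shrinking the $v$-th
circle along $\delta_v$ to a fixed point. By (M2), the continuous function
\[
\hat\mu(G(\beta))-2\sum w_v\beta_v
\]
is $\Z^I$-periodic, and hence bounded.

The Reeb flow near $O$ is $z\mapsto(-ta(z))\cdot z$. Its extended linearisation
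at $p$ is therefore
\[
\Psi(t)=G(-ta(p))\,(1-tE),\qquad E=\sum\zeta_v(p)\otimes da_v,
\]
where we set $da_v(Z)=0$. Since $da_v(\zeta_u)=0$, we have $E^2=0$. By (M1) and
(M3),
\[
\hat\mu(\Psi|_{[0,t]})=-2t\sum w_va_v(p)+O(1)\qquad\text{as }t\to\infty.
\]
Take $t=jS$, divide by $j$, and let $j\to\infty$. Homogeneity gives
\begin{equation}\label{mean}
\hat\mu(\gamma,c)=-2\sum b_vw_v.
\end{equation}
The $b_v$ are nonnegative and not all zero. So \eqref{good} follows from
\eqref{period}--\eqref{mean}, together with \eqref{weights} and
$r_v(p)<\epsilon\kappa_v$.
\end{proof}

\subsection{Perturbing $Y$}
\begin{lem}\label{perturb}
For small $\epsilon>0$ and any $T>0$, there is a Liouville domain $W\subset X$
whose closed Reeb orbits are all nondegenerate, and on which every orbit of
period at most $T$ has an $\epsilon$-good cap.
\end{lem}

\begin{proof}
Nondegenerate contact forms are dense, so there are nondegenerate hypersurfaces
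$Y_j\to Y$ in $C^\infty$. Suppose each carries an orbit $\gamma_j$ of period at
most $T$ with no $\epsilon$-good cap. A subsequence converges, together with its
periods and linearised flows, to a closed orbit $\gamma$ on $Y$. Attach a thin
cylinder in $X$ to a good cap of $\gamma$ to obtain a cap of $\gamma_j$. The
values of $\kk$ and $\lb$ do not change, and the mean indices converge. The
inequalities \eqref{good} are strict, so this cap is good for large $j$, a
contradiction.
\end{proof}

\section{Stretching the Neck}
Let $W\subset X$ be a Liouville domain with nondegenerate boundary. Its
completion $(\hat W,\hat\theta)$ has a coordinate $\rho$ with $W=\{\rho\leq1\}$
and $\hat\theta=\rho\alpha$ on $\{\rho\geq1\}$. Let $\hat J$ be a compatible
almost-complex structure on $\hat W$ that is cylindrical on $\{\rho\geq1\}$. By
a \emph{punctured sphere} we mean a nonconstant $\hat J$-holomorphic map
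$u:S^2\setminus\Gamma\to\hat W$, with $\Gamma$ finite, that is positively
asymptotic to a closed Reeb orbit at each puncture. We call these orbits its
ends.

Fix $\sigma\in(0,1)$ and a symplectic embedding $\iota$ of a neighbourhood of
$\overline{B}_r$ into $\{\rho^0>\sigma\}$. Let $W_\sigma$ be the image of $W$
under the Liouville flow for time $\log\sigma$. It lies in
$\{\rho^0\leq\sigma\}$, so it misses the ball. For $s>4$, the flow for time
$\log(\sigma/s)$ gives a diffeomorphism
\[
e_s:\{\rho\leq s\}\to W_\sigma,\qquad e_s^*\theta=(\sigma/s)\hat\theta.
\]
The structure $(e_s)_*\hat J$ is independent of $s$ near $\partial W_\sigma$.
Extend it to an $\omega$-compatible structure $J_s$ on $M$ that is independent
of $s$ outside $W_\sigma$ and standard on the ball. The family $J_s$ stretches
the neck along $\partial W_\sigma$.

We need only the following part of the compactness theorem
(\cite[Theorem 10.3]{BEHWZ}, \cite[Theorem 1.1]{CM1}).
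\begin{enumerate}
\item[(C)] Let $y\in W$ and $s_j\to\infty$. Let $u_j$ be nonconstant
$J_{s_j}$-holomorphic spheres of bounded area through $e_{s_j}(y)$. After
passing to a subsequence, there are a punctured sphere
$u:S^2\setminus\Gamma\to\hat W$ through $y$ and a finite set
$\Gamma'\supset\Gamma$ with the following property. On each compact subset of
$S^2\setminus\Gamma'$, the maps $e_{s_j}^{-1}\circ u_j$ are eventually defined
and converge smoothly to $u$, after orientation-preserving reparametrisations
of $S^2$.
\end{enumerate}
Here $u$ is a nonconstant component through $y$ of the bottom level of the
limit, and $\Gamma'\setminus\Gamma$ is its set of nodes.

\begin{lem}\label{stretch}
For every $y\in W$ there is a punctured sphere $u$ through $y$, with ends
$\gamma_1,\dots,\gamma_k$ of periods $S_1,\dots,S_k$, such that the following
holds. Put $S_i=0$ for $i>k$. For every $\delta>0$ there are finitely many
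discs and spheres $P_i$ in $(M,X)$ such that:
\begin{enumerate}
\item[(i)] For $i\leq k$, the loop $\partial P_i$ is homotopic in $X$ to
$-\gamma_i$. For $i>k$, it is empty or contractible in $X$.
\item[(ii)] $\sum_i\kk(P_i)=\omega(A)$.
\item[(iii)] $\kk(P_i)\geq\sigma S_i-\delta$ for all $i$, and
$\kk(P_i)\geq\pi r^2+\sigma S_i-\delta$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $s_j\to\infty$. Hypothesis \ref{hyp} gives finitely many nonconstant
$J_{s_j}$-holomorphic spheres of total class $A$, whose union contains
$\iota(0)$ and $e_{s_j}(y)$. Let $u_j$ be one that contains $e_{s_j}(y)$, and
apply (C) to obtain $u$.

Let $K\subset S^2$ be the complement of small open discs about the points of
$\Gamma'$. Take $j$ large and write $s=s_j$. The $P_i$ are the restrictions of
$u_j$ to these discs, listed with the punctures first, together with the
spheres other than $u_j$. Then (i) holds, and so does (ii), because
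$u_j(K)\subset W_\sigma\subset X$.

For (iii), fix $\nu\in(\frac12,1)$ with $(1-\nu)S_i<\delta/2$ for all $i$.
Choose a smooth nondecreasing function $f$ on $[0,s]$, independent of $s$ on
$[0,2]$, with
\[
f(\rho)=\rho/2\ \text{ on }[0,1],\qquad f=\nu\ \text{ on }[2,s/2],\qquad
f(\rho)=\rho/s\ \text{ near }s.
\]
Define a smooth $1$-form $\eta$ on $X$ by
$e_s^*\eta=\sigma f(\rho)\hat\theta/\rho$ on $W_\sigma$, and $\eta=\theta$
elsewhere. Then $d\eta$ extends to a closed form $\Omega$ on $M$, equal to
$\omega$ outside $W_\sigma$. It is nonnegative on $J_s$-complex lines, since
$e_s^*\Omega$ equals $\frac\sigma2d\hat\theta$ on $W$ and
$\sigma(f'\,d\rho\wedge\alpha+f\,d\alpha)$ on the cylindrical part.

The form $\eta-\theta$ has compact support in $X$, so Stokes' theorem gives
\[
\kk(P_i)=\int_{P_i}\Omega-\int_{\partial P_i}\eta.
\]
Let $j\to\infty$ and then shrink the discs. The term
$-\int_{\partial P_i}\eta$ tends to $\sigma\nu S_i$: near a puncture
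$e_s^*\eta=\sigma\nu\alpha$, and near a node the boundary loop shrinks to a
point. So for small discs and large $j$,
\begin{equation}\label{stokes}
\kk(P_i)\geq\int_{P_i}\Omega+\sigma S_i-\delta.
\end{equation}
The integral is always nonnegative. Since $u_j(K)$ misses the ball, some $P_i$
passes through its centre and has no boundary inside it. For this $P_i$ the
integral is at least $\pi r^2$, by Lelong's inequality for holomorphic curves
through the centre of $B_r$.
\end{proof}

\section{Counting Ends}
We use two standard facts about punctured curves \cite[Lectures 6 and 7]{Wendl}.
\begin{enumerate}
\item[(R1)] Every punctured sphere is a branched cover of a simple one.
\item[(R2)] After a generic perturbation of $\hat J$ in the interior of $W$,
the simple punctured spheres meeting that interior form countably many
manifolds. At a curve $u$ with ends $\gamma_1,\dots,\gamma_k$, the dimension is
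\[
\ind(u)=(n-3)(2-k)+2c_1^\tau(u)+\sum_i\mu_{CZ}^\tau(\gamma_i),
\]
for any trivialisation $\tau$ of $\xi$ along the ends.
\end{enumerate}

Since $m<2-\scrit N_M$, every small $\epsilon>0$ satisfies
\begin{equation}\label{eps}
m(1+\epsilon/2)\leq2-\scrit N_M.
\end{equation}

\begin{lem}\label{ends}
Assume \eqref{eps}, and let $W$ be as in Lemma \ref{perturb}. One can choose
$\hat J$ and $y\in W$ so that every punctured sphere through $y$, all of whose
ends have period at most $T$, has at least $m+1$ ends.
\end{lem}

\begin{proof}
Choose $\hat J$ as in (R2). The curves in a moduli space of dimension $d$ sweep
out the image of a manifold of dimension $d+2$. By Sard's theorem, we can choose
an interior point $y\in W$ that lies on no simple curve of index less than
$2n-2$.

Let $u$ be a curve as in the statement, with $k$ ends. We have $k\geq1$ because
$\hat W$ is exact. Passing to the underlying simple curve increases neither the
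number of ends nor their periods, so we may assume that $u$ is simple. Retract
it into $W$ and attach $\epsilon$-good caps $c_i$. The result is a sphere
$\Sigma$ in $M$ with $2c_1(\Sigma)=\sum\lb(c_i)>0$. Hence
$c_1(\Sigma)\geq N_M$.

By (M4), applied to $\xi$,
\[
2n-2\leq\ind(u)\leq2n-6+2k+\Bigl(2c_1^\tau(u)+\sum\hat\mu^\tau(\gamma_i)\Bigr).
\]
By (M2) and (M3), the bracket can be computed in any trivialisation of $TM$
along the ends. Using one that extends over the caps, and then \eqref{good}, we
find that it equals
\[
2c_1(\Sigma)+\sum\hat\mu(\gamma_i,c_i)<2\scrit\,c_1(\Sigma)+k\epsilon
\leq2\scrit N_M+k\epsilon.
\]
Thus $k(1+\epsilon/2)>2-\scrit N_M$, and \eqref{eps} gives $k>m$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
It suffices to bound $\pi r^2$ when a neighbourhood of $\overline{B}_r$ embeds
in $\{\rho^0>\sigma\}$. We may assume $\sigma>0$, since a compact subset of
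$\{\rho^0>0\}$ lies in $\{\rho^0>\sigma\}$ for all small $\sigma$.

Take $\epsilon$ small and $T=(\omega(A)+1)/\sigma$. Choose $W$ by Lemma
\ref{perturb}, and $\hat J$ and $y$ by Lemma \ref{ends}. Apply Lemma
\ref{stretch}, with
\[
\delta<\min\{1,\kappa_{\min},\sigma S_1,\dots,\sigma S_k\}.
\]
Each $\kk(P_i)$ lies in $\kappa_{\min}\Z$. So (iii) gives $\kk(P_i)\geq0$ for
all $i$, and $\kk(P_i)\geq\kappa_{\min}$ for $i\leq k$. By (ii) and (iii),
every $S_i$ is at most $T$. Lemma \ref{ends} now gives $k\geq m+1$.

Let $P=P_i$ satisfy the second inequality in (iii). At least $m$ of the discs
$P_1,\dots,P_k$ are different from $P$, so
\begin{equation}\label{first}
\kk(P)\leq\omega(A)-m\kappa_{\min}.
\end{equation}
Let $c$ be an $\epsilon$-good cap of $\gamma_i$ if $i\leq k$, and a constant
disc in $X$ otherwise. By (i), $\kk(P)-\kk(c)$ is the area of a sphere. The
class $A$ is a sum of spheres, so $\omega(A)-\kk(P)+\kk(c)$ lies in
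$\omega_{\min}\Z$. It is positive by \eqref{first}, and therefore
\begin{equation}\label{second}
\kk(P)-\kk(c)\leq\omega(A)-\omega_{\min}.
\end{equation}
Put $\sigma'=(1-\epsilon)\sigma$. By (iii) and \eqref{good}, followed by
\eqref{first} and \eqref{second},
\begin{align*}
\pi r^2-\delta&\leq\kk(P)-\sigma'\kk(c)\\
&=(1-\sigma')\kk(P)+\sigma'\bigl(\kk(P)-\kk(c)\bigr)\\
&\leq\omega(A)-\sigma'\omega_{\min}-(1-\sigma')m\kappa_{\min}.
\end{align*}
Let $\delta\to0$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The class of a line satisfies Hypothesis \ref{hyp} \cite{Gro}, and $N_M=n+1$.
Theorem \ref{T1} with $\sigma=0$ gives the bound. The bound is less than $1$,
while $\CP^n$ contains an open ball with $\pi r^2=1$. Hence $L$ is a barrier.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J.~Barge and \'E.~Ghys, \emph{Cocycles d'Euler et de Maslov},
Math. Ann. 294 (1992), 235--265.

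\bibitem{Biran} P.~Biran, \emph{Lagrangian barriers and symplectic embeddings},
Geom. Funct. Anal. 11 (2001), 407--464.

\bibitem{BSV} M.~S.~Borman, N.~Sheridan and U.~Varolgunes, \emph{Quantum
cohomology as a deformation of symplectic cohomology}, J. Fixed Point Theory
Appl. 24 (2022).

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and
E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol.
7 (2003), 799--888.

\bibitem{CM1} K.~Cieliebak and K.~Mohnke, \emph{Compactness for punctured
holomorphic curves}, J. Symplectic Geom. 3 (2005), 589--654.

\bibitem{CM2} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves
and Lagrangian embeddings}, Invent. Math. 212 (2018), 213--295.

\bibitem{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to
symplectic field theory}, arXiv:math/0010059.

\bibitem{Ga} E.~Gathercole, \emph{Superheavy skeleta for non-normal crossings
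divisors}, arXiv:2408.13187.

\bibitem{G} E.~Gathercole, \emph{Widths of complements of skeleta},
arXiv:2602.06863.

\bibitem{GG} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Lusternik--Schnirelmann
theory and closed Reeb orbits}, arXiv:1601.03092.

\bibitem{Gro} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{McL1} M.~McLean, \emph{The growth rate of symplectic homology and
affine varieties}, Geom. Funct. Anal. 22 (2012), 369--442.

\bibitem{McL2} M.~McLean, \emph{On the symplectic invariance of log Kodaira
dimension}, arXiv:1211.2034.

\bibitem{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic
solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math.
45 (1992), 1303--1360.

\bibitem{Wendl} C.~Wendl, \emph{Lectures on symplectic field theory},
arXiv:1612.01009.

\end{thebibliography}
\end{document}
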